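# Global controllability of the Landau–Lifshitz equation by a spatially uniform magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Landau–Lifshitz equation with exchange and stray field, controlled by a spatially uniform applied field. For every smooth bounded body other than an ellipsoid, of any size, we determine the closure of the set reachable from any initial state in any time. The only obstructions are homotopy and central symmetry. In particular, a body without cavities is globally approximately controllable in arbitrarily small time if and only if it has no centre of symmetry. The same holds for networks of ellipsoids driven by one common field.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a nonempty bounded open set with $C^\infty$ boundary, not necessarily connected. The magnetization $m(t,x)\in\mathbb S^2$ solves

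$$
\partial_t m=-m\times h-\alpha\, m\times(m\times h),\qquad h=\Delta m+Hm+u(t),\qquad \partial_\nu m|_{\partial\Omega}=0. \tag{LL}
$$

Here $\alpha>0$, the control $u(t)\in\mathbb R^3$ does not depend on $x$, and

$$
Hm=\nabla\operatorname{div}\,\Gamma*(1_\Omega m)-\Lambda m,\qquad \Gamma(x)=\frac1{4\pi|x|}.
$$

The first term is the stray field. The constant real symmetric matrix $\Lambda$, which may be zero, is the crystalline anisotropy. The exchange length is normalized to $1$, and the size of $\Omega$ is arbitrary.

The *demagnetizing tensor* is $N=-\nabla^2\Gamma*1_\Omega$, restricted to $\Omega$. It has trace $1$, and $Hv=-(N+\Lambda)v$ for constant vectors $v$. On an ellipsoid $N$ is constant, so uniform states stay uniform and obey an ODE, the macrospin model.

We ask which magnetization patterns the three functions $u_1(t),u_2(t),u_3(t)$ can produce, and how fast.

### 1.2 Previous results

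**Macrospin models.** Sun and Wang [SW] found the minimal switching field and time for uniaxial particles. Côte, Courtès, Ferrière and Privat [CCFP] proved that reversal in a generic ellipsoid requires a positive threshold amplitude, and studied the minimal time. They proposed as the next problem the minimal-time control of a network of ellipsoids between stationary states. The controllability results for networks in [ACLP, DD] use the localized field of a movable dipole.

**The PDE with a uniform field.** Alouges and Beauchard [AB] proved approximate switching and stabilization results for the uniform states of small ellipsoids. Carbou, Labbé and Trélat [CLT] controlled travelling walls in a one-dimensional wire.

**PDEs with space-dependent controls.** Jiao and Tai [JT] proved local exact controllability of the exchange-only equation on $\mathbb T^2$ by a localized field, for data of small energy. With additional uniform fields they also treat data lying in a hemisphere. Low-mode forcing of the exchange-only equation on an interval is studied in [BHM]. For the harmonic map heat flow, see Liu [Li] (data in a hemisphere), Coron and Xiang [CX] (global results on the circle) and [MFH] (low-mode forcing).

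To my knowledge, no global controllability theorem was known for (LL), for any shape of $\Omega$.

### 1.3 Results

Fix $p\in(3,\infty)$. A *state* is an element of $\mathcal M=W^{1,p}(\Omega;\mathbb S^2)$. States are continuous on $\overline\Omega$. A *solution* of (LL) is a weak solution belonging to $C([0,T];\mathcal M)$. Such solutions are unique (Lemma 8). Let $\mathcal R_T(m_0)$ be the set of values $m(T)$ of solutions on $[0,T]$ with $m(0)=m_0$ and $u\in C_c^\infty((0,T);\mathbb R^3)$.

We say that $\Omega$ *has a centre* if it is invariant under a point reflection. We then put the origin at that point, and call $m$ *even* if $m(-x)=m(x)$. Define $\mathcal C(m_0)$ as follows.

- If $\Omega$ has a centre and $m_0$ is even, $\mathcal C(m_0)$ is the set of states homotopic to $m_0$ through even continuous maps $\overline\Omega\to\mathbb S^2$.
- In all other cases, $\mathcal C(m_0)$ is the set of all states homotopic to $m_0$.

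**Theorem 1.** *Suppose that $N$ is not constant on $\Omega$. Then for every $m_0\in\mathcal M$ and every $T>0$,*

$$
\overline{\mathcal R_T(m_0)}=\mathcal C(m_0),
$$

*where the closure is taken in $W^{1,p}$. The hypothesis holds for every connected $\Omega$ that is not an ellipsoid.*

Call (LL) *globally approximately controllable in time $T$* if $\mathcal R_T(m_0)$ is dense in $\mathcal M$ for every $m_0$. Say that $\Omega$ has *no cavities* if $\mathbb R^3\setminus\overline\Omega$ is connected.

**Corollary 2 (one body).** *Let $\Omega$ be connected and without cavities, and let $T>0$. Then (LL) is globally approximately controllable in time $T$ if and only if $\Omega$ has no centre. If $\Omega$ is not an ellipsoid, then $-m_0\in\overline{\mathcal R_T(m_0)}$ for every state $m_0$.*

**Corollary 3 (networks).** *Let $\Omega$ be a finite union of at least two ellipsoids with disjoint closures, and let $T>0$. Then $m_1\in\overline{\mathcal R_T(m_0)}$ for all states $m_0,m_1$, except when $\Omega$ has a centre, $m_0$ is even and $m_1$ is not.*

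For an asymptotically stable target, approximate steering is all that is needed: one enters its basin of attraction and turns the field off. So one common field can write every stable bit pattern of a network that has no centre. The threshold phenomenon of [CCFP] also extends to the PDE.

**Corollary 4 (threshold and minimal time).** *Assume that $N$ is not constant. Let $\mathcal V\subset\mathcal M$ be an open set meeting $\mathcal C(m_0)$. Let $T_U\in[0,\infty]$ be the infimum of the times needed to reach $\mathcal V$ from $m_0$ with $|u|\le U$. Then $T_U\to0$ as $U\to\infty$. If $m_0\notin\overline{\mathcal V}$ is a locally exponentially stable equilibrium in $\mathcal M$, there is $U_{\rm crit}\in(0,\infty)$ such that $T_U<\infty$ exactly when $U>U_{\rm crit}$.*

The controls in Theorem 1 are very large and oscillate rapidly, and I give no bound on them. The proof needs $\alpha>0$. It does not determine what is reachable from a nonuniform state of a single ellipsoid.

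### 1.4 The idea

Because of damping, short strong pulses act on $m$ by arbitrary Möbius transformations of $\mathbb S^2$. Contract the sphere towards a point by a factor $\lambda$, wait for a time $1/\lambda$, and expand it again. The stray field leaves an imprint of size $1/\lambda$, which the expansion raises to size $1$. The result is a Möbius transformation that *depends on $x$*.

The contraction is singular where $m$ meets its repelling point. We remove this singularity by switching rapidly between many contractions. We then repeat the construction with the $x$-dependent transformations already obtained. A rigidity argument for the dipole kernel shows that these distinguish all points of $\Omega$, except possibly $x$ from $-x$.

The framework of saturation and convexification comes from geometric control [Ju, AS], in the small-time form used in [DN, BP]. Generating polynomials of an inhomogeneity by Lie brackets is an idea from ensemble control [LK]. The stereographic form of (LL) goes back to [LN].

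## 2. Analytic tools

We write $\|\cdot\|$ for the $W^{1,p}(\Omega)$ norm. Since $p>3$, this space is a Banach algebra.

### 2.1 The stray field

We use the classical facts that $H$ is bounded on $L^r(\Omega)$ and on $W^{1,r}(\Omega)$ for $1<r<\infty$ (see [CF]), and that $N\in C^\infty(\overline\Omega)$. Put

$$
K(x)=\nabla^2\Gamma(x)=\frac{3xx^T-|x|^2I}{4\pi|x|^5}\qquad(x\ne0).
$$

This matrix is even, traceless and harmonic. One recovers $|x|$, and then $xx^T$, smoothly from $K(x)$. Hence $K$ is an immersion, and $K(x)=K(y)$ only if $x=\pm y$. For a bounded measurable set $O$,

$$
s^3(K*1_O)(sx)\to|O|\,K(x)\quad\text{in }C^1_{\rm loc}(\mathbb R^3\setminus\{0\})\text{ as }s\to\infty. \tag{1}
$$

**Lemma 5.** *Let $a\in C^\infty(\overline\Omega)$. If $f\in L^p$ and $af\in W^{1,p}$, then $\|aHf\|\le C_a(\|af\|+\|f\|_{L^p})$.*

*Proof.* Extend $a$ to $C_c^\infty(\mathbb R^3)$ and put $v=\Gamma*(1_\Omega f)$. Local $W^{2,p}$ norms of $v$ are bounded by $C\|f\|_{L^p}$. We have

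$$
av=\Gamma*(1_\Omega af)-\Gamma*(2\nabla a\cdot\nabla v+v\Delta a),
$$

and local $W^{3,p}$ norms of the last term are bounded by $C\|f\|_{L^p}$. Also $a\,\partial_i\partial_jv-\partial_i\partial_j(av)$ involves only $v$ and $\nabla v$. Therefore $\|aHf-H(af)\|\le C\|f\|_{L^p}$. ∎

### 2.2 Semilinear equations

Set $c=\alpha-i$. We use spaces of complex $2\times2$ matrix fields, with the Frobenius norm on matrices:

$$
X=W^{1,p}(\Omega),\qquad Y=L^{p/2}(\Omega)\times L^p(\partial\Omega),
$$

$$
X_M=\{\psi\in X:\|\psi\|\le M,\ \min|\psi|\ge1/M\},\qquad X_*=\bigcup_M X_M .
$$

Let $S(t)=e^{tc\Delta}$ with Neumann boundary conditions. We use the following standard facts, valid for $1<r<\infty$ [DHP, Se]. The semigroup is analytic on $L^r$, with domain $\{\phi\in W^{2,r}:\partial_\nu\phi=0\}$, and has maximal regularity. It is strongly continuous on $W^{1,r}$. On bounded time intervals, $\|S(t)\|_{L^r\to W^{1,r}}\le Ct^{-1/2}$.

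A pair $(f,b)\in Y$ acts on test functions by $\int_\Omega f\phi+\int_{\partial\Omega}b\phi$, so $S(t)$ is defined on $Y$ by duality. The Gagliardo–Nirenberg and trace inequalities bound $\|\phi\|_{L^{(p/2)'}(\Omega)}$ and $\|\phi\|_{L^{p'}(\partial\Omega)}$ by

$$
C\|\phi\|_{L^{p'}}^{1-s}\|\phi\|_{W^{1,p'}}^{s},\qquad s=\max(3/p,\,1/p')<1.
$$

Thus $\|S(t)\|_{Y\to L^p}\le Ct^{-s/2}$, and

$$
\|S(t)\|_{Y\to X}\le Ct^{-\theta},\qquad\theta=(1+s)/2<1. \tag{2}
$$

Call $F(t,\cdot):X_*\to Y$ *admissible* if it is measurable in $t$, and bounded and Lipschitz on each $X_M$ uniformly in $t$. An *$F$-solution* is a continuous curve in $X_*$ satisfying

$$
\psi(t)=S(t)\psi(0)+\int_0^tS(t-s)F(s,\psi(s))\,ds .
$$

For $F=(f,b)$, this is the mild form of $\partial_t\psi=c\Delta\psi+f$, $c\,\partial_\nu\psi=b$.

As $t\to0$, $S(t)\psi\to\psi$ in the sup norm, uniformly on bounded subsets of $X$. So (2) and the contraction principle give unique local $F$-solutions, with an existence time that is uniform on each $X_M$. In particular, a solution continues as long as it stays in some $X_M$.

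**Lemma 6 (stability).** *Let $\psi$ be an $F$-solution on $[0,\tau]$, with $F$ admissible. Let $F_n$ be admissible, with constants independent of $n$. Suppose that $\psi_n(0)\to\psi(0)$ and*

$$
\sup_{t\le\tau}\Big\|\int_0^t\big(F_n-F\big)(s,\psi(s))\,ds\Big\|_Y\to0 .
$$

*Then for large $n$ the $F_n$-solutions $\psi_n$ exist on $[0,\tau]$, and $\psi_n\to\psi$ in $C([0,\tau];X)$.*

*Proof.* Let $r_n(s)$ denote the integrand, which is bounded in $Y$. In $\int_0^tS(t-s)r_n(s)\,ds$, the part with $t-s\le\delta$ is $O(\delta^{1-\theta})$ in $X$. The remaining part tends to $0$ uniformly in $t$, by integration by parts, because $S\in C^1([\delta,\tau];\mathcal L(Y,X))$.

Choose $X_M$ containing a neighbourhood of $\psi([0,\tau])$. While $\psi_n$ stays in $X_M$,

$$
\|\psi_n(t)-\psi(t)\|\le o(1)+C\int_0^t(t-s)^{-\theta}\|\psi_n(s)-\psi(s)\|\,ds .
$$

The singular Gronwall inequality [He, §7.1] and continuation finish the proof. ∎

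**Lemma 7 (fast limit).** *Let $F_\lambda=\lambda V_\lambda+G_\lambda$ be autonomous and admissible for each $\lambda\ge1$. Suppose that, on each $X_M$:*

- *$V_\lambda\to V$ uniformly as $\lambda\to\infty$, as maps into $X$, and $V$ is Lipschitz into $X$;*
- *$\sup\|G_\lambda\|_Y=o(\lambda^{1-\theta})$.*

*Let $\bar\psi:[0,1]\to X_*$ solve $\bar\psi'=V(\bar\psi)$. Then for large $\lambda$ the $F_\lambda$-solution starting at $\bar\psi(0)$ exists on $[0,1/\lambda]$, and its final value tends to $\bar\psi(1)$.*

*Proof.* Let $\psi_\lambda(s)$ be the solution at time $s/\lambda$. Choose $X_M$ containing a neighbourhood of $\bar\psi([0,1])$. While $\psi_\lambda$ stays in $X_M$, (2) gives

$$
\psi_\lambda(s)=S(s/\lambda)\bar\psi(0)+\int_0^sS\big((s-r)/\lambda\big)V(\psi_\lambda(r))\,dr+o(1).
$$

As $t\to0$, $S(t)\to I$ uniformly on the compact set $\{\bar\psi(0)\}\cup V(\bar\psi([0,1]))\subset X$. Hence

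$$
\|\psi_\lambda(s)-\bar\psi(s)\|\le o(1)+C\int_0^s\|\psi_\lambda-\bar\psi\|\,dr .
$$

Apply Gronwall's inequality and continuation. ∎

## 3. A semilinear lift of the Landau–Lifshitz equation

For a vector $v$ write $v_\pm=v_1\pm iv_2$. Define the Pauli matrices $\sigma_j$, a matrix $E$ and a map $\pi$ by

$$
v\cdot\sigma=\begin{pmatrix}v_3&v_-\\ v_+&-v_3\end{pmatrix},\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \pi(\psi)_j=\frac{\operatorname{tr}(\psi^*\sigma_j\psi)}{|\psi|^2}\quad(\psi\neq0).
$$

We have $|\pi(\psi)|\le1$. If $\psi$ has rank one, then $\pi(\psi)\in\mathbb S^2$ is the point corresponding to the range of $\psi$ under $\mathbb{CP}^1\cong\mathbb S^2$. Each $k\in SU(2)$ defines a rotation $R_k$ with

$$
k(v\cdot\sigma)k^{-1}=(R_kv)\cdot\sigma,\qquad\pi(k\psi)=R_k\pi(\psi),
$$

and every rotation arises in this way. A *lift* of a state $m$ is a field $\psi\in X_*$ of rank one everywhere with $\pi(\psi)=m$. One lift is $I+m\cdot\sigma$.

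Summing over repeated indices, consider

$$
\partial_t\psi=c\Big[\Delta\psi-2\frac{\partial_j\psi\,\psi^*\,\partial_j\psi}{|\psi|^2}+\frac12\big((H\pi(\psi)+u)\cdot\sigma\big)\psi\Big],\qquad\partial_\nu\psi=0. \tag{3}
$$

For bounded $u$ its nonlinearity is admissible.

**Lemma 8.**

1. *If $\psi$ solves (3) and $\psi(0)$ has rank one everywhere, then so does $\psi(t)$, and $\pi(\psi)$ solves (LL).*
2. *For bounded controls, (LL) has unique local solutions. On bounded sets of data $(m(0),u)\in\mathcal M\times L^\infty$, they exist for a uniform time, during which they are Lipschitz in the data.*
3. *A solution on $[0,T]$ persists and varies continuously under small changes of $m(0)$, and under bounded changes of $u$ that are small in $L^1$.*

*Proof.* By maximal regularity, $\psi\in L^2_tW^{2,p/2}_x\cap H^1_tL^{p/2}_x$ away from $t=0$. Together with $\psi\in C_tW^{1,p}_x$, this justifies the computations below. We also use the following consequence of $p>3$: for $\gamma$ in a bounded subset of $L^p$,

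$$
\|\gamma w\|_{L^2}\le\varepsilon\|\nabla w\|_{L^2}+C_\varepsilon\|w\|_{L^2}. \tag{4}
$$

Let $d=\det\psi$. For $2\times2$ matrices,

$$
ABA=\operatorname{tr}(AB)A-(\det A)\operatorname{adj}B,\qquad \Delta d=\operatorname{tr}(\operatorname{adj}\psi\,\Delta\psi)+2\sum_j\det\partial_j\psi .
$$

Insert (3) into $\partial_td=\operatorname{tr}(\operatorname{adj}\psi\,\partial_t\psi)$. The terms $\det\partial_j\psi$ cancel, and the field term vanishes because $\operatorname{tr}\sigma_j=0$. We get

$$
\partial_td=c\Big[\Delta d-2\frac{\operatorname{tr}(\psi^*\partial_j\psi)}{|\psi|^2}\,\partial_jd\Big],\qquad\partial_\nu d=0 .
$$

An $L^2$ estimate using (4) gives $d\equiv0$.

Where the first row $\psi_1$ is nonzero, write the second row as $z\psi_1$. Then $z=m_+/(1+m_3)$ is the stereographic coordinate of $m=\pi(\psi)$, and

$$
\frac{\psi_1\psi^*\partial_j\psi}{|\psi|^2}=\partial_j\psi_1+\frac{\bar z\,\partial_jz}{1+|z|^2}\psi_1 .
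$$

Subtract $z$ times the first row of (3) from the second. With $q=Hm+u$, this gives

$$
\partial_tz=c\Big[\Delta z-\frac{2\bar z\,\partial_jz\,\partial_jz}{1+|z|^2}+\frac12\big(q_+-2q_3z-q_-z^2\big)\Big].
$$

The bracket is the tangential part of $\Delta m+q$ in this chart, and $m\times$ acts on tangent vectors as multiplication by $i$. So this is (LL). A constant rotation treats the points where $\psi_1=0$. This proves part 1.

For uniqueness, write the exchange term of (LL) as $\operatorname{div}(\alpha\nabla m-m\times\nabla m)+\alpha|\nabla m|^2m$. Let $w=m-\tilde m$ be the difference of two solutions, and let $\gamma=1+|\nabla m|+|\nabla\tilde m|$. Then

$$
\frac12\frac{d}{dt}\|w\|_{L^2}^2+\alpha\|\nabla w\|_{L^2}^2\le C\int_\Omega\big(\gamma|w||\nabla w|+\gamma^2|w|^2\big).
$$

So (4) gives $w=0$ if $w(0)=0$. The rest of part 2 follows from the contraction argument for (3), with initial value $I+m(0)\cdot\sigma$. For part 3, divide $[0,T]$ into short intervals, lift at the start of each, and apply Lemma 6. ∎

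## 4. Amplifying the stray field

### 4.1 Transformations available in small time

For $\psi,\psi'\in X_*$, write $\psi\rightsquigarrow\psi'$ if, for every $\varepsilon>0$, some bounded control steers (3) from $\psi$ to within $\varepsilon$ of $\psi'$ in time at most $\varepsilon$. This relation is closed in $\psi'$. It is transitive by continuous dependence.

A smooth map $g:\overline\Omega\to SL_2(\mathbb C)$ is *available* if $\psi\rightsquigarrow g\psi$ and $\psi\rightsquigarrow g^{-1}\psi$ for all $\psi\in X_*$. Available maps form a group.

**Lemma 9.** *Every constant $g\in SL_2(\mathbb C)$ is available.*

*Proof.* The available constants form a closed subgroup. Lemma 7 with $u=2\lambda v$ shows that it contains $e^{c\,v\cdot\sigma}$ for all $v\in\mathbb R^3$. Its real Lie algebra therefore contains all $c\,v\cdot\sigma$, and their brackets $2ic^2(v\times v')\cdot\sigma$. Since $ic=1+i\alpha$ is not real, these span $\mathfrak{sl}_2=\mathfrak{sl}_2(\mathbb C)$ over $\mathbb R$. ∎

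For a closed set $Z\subset\overline\Omega$ and $\psi_0\in X_*$, let $\mathfrak g(Z,\psi_0)$ be the set of $P\in W^{1,p}(\Omega;\mathfrak{sl}_2)$ that vanish on $Z$ and satisfy

$$
\psi\rightsquigarrow e^{\zeta P}\psi\quad\text{for all }\zeta\in\mathbb C\text{ and all }\psi\in X_*\text{ with }\psi|_Z=\psi_0|_Z .
$$

Write $\mathfrak g$ for the case $Z=\emptyset$.

Each $\mathfrak g(Z,\psi_0)$ is a closed complex Lie algebra. Indeed, the maps $e^{\zeta P}$ preserve values on $Z$, and in $W^{1,p}$

$$
\big(e^{P/n}e^{Q/n}\big)^n\to e^{P+Q},\qquad\big(e^{P/n}e^{Q/n}e^{-P/n}e^{-Q/n}\big)^{n^2}\to e^{[P,Q]} .
$$

A field $P$ vanishing on $Z$ belongs to $\mathfrak g$ if and only if it belongs to $\mathfrak g(Z,\psi_0)$ for every $\psi_0$.

By Lemma 9, $\mathfrak g$ contains the constants. Since $\mathfrak{sl}_2$ is simple, $fE\in\mathfrak g$ implies $f\,\mathfrak{sl}_2\subset\mathfrak g$ for any scalar function $f$. Define

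$$
\mathcal A=\{f\in C^\infty(\overline\Omega;\mathbb R):f\,\mathfrak{sl}_2\subset\mathfrak g\}.
$$

The identity $[fQ,f'Q']=ff'[Q,Q']$ shows that $\mathcal A$ is an algebra containing $1$. Polynomial approximation in $C^1$ then gives:

**(A1)** *If $f_1,\dots,f_n\in\mathcal A$ and $\Phi\in C^\infty(\mathbb R^n;\mathbb R)$, then $\Phi(f_1,\dots,f_n)\in\mathcal A$.*

### 4.2 Averaging conjugated flows

Let $g:\overline\Omega\to SL_2(\mathbb C)$ be smooth. Put $\Theta_j=g^{-1}\partial_jg$ and $D_j=\partial_j+\Theta_j$. If $g\psi$ solves (3) with $u=0$, then $\psi$ is an $F_g$-solution, where $F_g=F_g^{\rm ex}+F_g^{\rm st}$ and

$$
F^{\rm ex}_g(\psi)=c\Big(2\Theta_j\partial_j\psi+(\partial_j\Theta_j+\Theta_j\Theta_j)\psi-2D_j\psi\,\frac{(g\psi)^*gD_j\psi}{|g\psi|^2},\ \ -\nu_j\Theta_j\psi\Big),
$$

$$
F^{\rm st}_g(\psi)=\frac c2\,g^{-1}\big(H\pi(g\psi)\cdot\sigma\big)g\,\psi .
$$

The term $F_g^{\rm st}$ has no boundary component. The map $F_g$ is admissible. By uniqueness and continuation, every $F_g$-solution arises in this way.

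Let $dk$ be the Haar probability measure on $SU(2)$.

**Lemma 10.** *Let $g_k$, $k\in SU(2)$, be available maps depending continuously on $k$ in $C^2$. Let $w$ be a continuous probability density on $SU(2)$, and put $\bar F=\int w(k)F_{g_k}\,dk$. If $\psi$ is an $\bar F$-solution on $[0,\tau]$, then (3) can be steered from $\psi(0)$ arbitrarily close to $\psi(\tau)$ in time at most $2\tau$.*

*Proof.* Partition $SU(2)$ into finitely many sets of diameter at most $1/n$, and choose a point in each. Divide $[0,\tau]$ into $n$ equal intervals. On each interval, let $k_n(t)$ run through the chosen points, for times proportional to the $w\,dk$-measures of the sets.

The map $(k,t)\mapsto F_{g_k}(\psi(t))\in Y$ is uniformly continuous. So Lemma 6 applies to $F_n(t,\cdot)=F_{g_{k_n(t)}}$, and the $F_n$-solutions starting at $\psi(0)$ satisfy $\psi_n(\tau)\to\psi(\tau)$.

For fixed $n$, $\psi_n(\tau)$ is obtained from $\psi(0)$ by finitely many multiplications by $g_k^{\pm1}$ and by uncontrolled evolutions of total duration $\tau$. Replace the multiplications by short controls, starting with the last one and using continuous dependence. ∎

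### 4.3 The amplification step

Fix an even integer $L>2/(1-\theta)$. For $R\in SO(3)$ put $H_R=R^{-1}HR$.

**Proposition 11.** *Let $a_0\in\mathcal A$, $a=a_0^L$ and $Z=\{a=0\}$. For all $R\in SO(3)$, $k\in SU(2)$ and $\psi_0\in X_*$,*

$$
P_k[\psi_0]:=a\,\Big(H_R\big[1_Z\,\pi(k\psi_0)+1_{\Omega\setminus Z}\,e_3\big]\Big)_+\;k^{-1}Ek\ \in\ \mathfrak g(Z,\psi_0).
$$

*Proof.* Lemma 5, applied with $a_0^{L-1}$, shows that $P_k[\psi]$ is $a_0$ times a $W^{1,p}$ field. So it lies in $W^{1,p}$ and vanishes on $Z$. It depends only on $\psi|_Z$. By Lemma 5 again, it is continuous in $k$, and

$$
\|P_k[\psi]-P_k[\psi']\|\le C\|\pi(\psi)-\pi(\psi')\|_{L^p(Z)}. \tag{5}
$$

Fix $\omega\in\mathbb C\setminus(-\infty,0]$, a continuous probability density $w$, and $l\in SU(2)$ with $R_l=R$. For $\lambda\ge1$ set

$$
\rho=1+\lambda\omega a,\qquad d_\rho=\exp\big(\tfrac12\log\rho\;\sigma_3\big)=\operatorname{diag}(\rho^{1/2},\rho^{-1/2}),\qquad g_k=l\,d_\rho\,k .
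$$

The maps $g_k$ are available, by (A1) and Lemma 9. We will apply Lemma 7 to $\bar F_\lambda=\int wF_{g_k}\,dk$.

In the following estimates $\psi\in X_M$, and constants do not depend on $\lambda$, $x$ or $\psi$. We have $|\rho|\asymp1+\lambda a$, and $|\nabla^ja|\le Ca^{1-j/L}$ for $j=1,2$. Hence

$$
|\nabla^j\log\rho|\le C\lambda^{j/L}\quad(j=1,2),\qquad a|\nabla\log\rho|\le C|\nabla a|,\qquad a+|\nabla a|\le Ca^{1/2}. \tag{6}
$$

Let $\eta_1,\eta_2$ be the rows of $k\psi(x)$. For a unit vector $\xi\in\mathbb C^2$, the variable $|(k\xi)_1|^2$ is uniformly distributed on $[0,1]$. Applying this to the longer column of $\psi(x)$ gives

$$
\int\big(|\eta_1|^{-1}+|\eta_1|^{-3/2}\big)\,dk\le C. \tag{7}
$$

*Step 1: the exchange term.* Here $\Theta_j=\frac12\partial_j\log\rho\;k^{-1}\sigma_3k$. Also $|g_k\psi|\ge|\rho|^{1/2}|\eta_1|$ and $|g_k|\le C|\rho|^{1/2}$. By (6), the interior component of $F^{\rm ex}_{g_k}(\psi)$ is therefore bounded pointwise by

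$$
C\big(1+|\eta_1|^{-1}\big)\big(|\nabla\psi|^2+\lambda^{2/L}\big).
$$

Its boundary component is bounded by $C\lambda^{1/L}$. Integrate in $k$ at each fixed $x$ using (7), and then take the norm. This gives

$$
\Big\|\int wF^{\rm ex}_{g_k}(\psi)\,dk\Big\|_Y\le C\lambda^{2/L}.
$$

*Step 2: the stray field.* Put $n_k=\pi(d_\rho k\psi)$ and $q=H_Rn_k$. Then $\|q\|_{L^p}\le C$, and

$$
F^{\rm st}_{g_k}(\psi)=\frac c2\,k^{-1}\begin{pmatrix}q_3&q_-/\rho\\ \rho\,q_+&-q_3\end{pmatrix}k\,\psi .
$$

Consequently $\bar F_\lambda=\lambda V_\lambda+G_\lambda$, where $\|G_\lambda(\psi)\|_Y\le C\lambda^{2/L}=o(\lambda^{1-\theta})$ and

$$
V_\lambda(\psi)=\frac{c\omega}2\Big(\int w\;a\,(H_Rn_k)_+\,k^{-1}Ek\,dk\Big)\psi .
$$

*Step 3: convergence of $V_\lambda$.* Put $\bar P[\psi]=\int wP_k[\psi]\,dk$ and $V(\psi)=\frac{c\omega}2\bar P[\psi]\psi$. By (5), $V$ is Lipschitz from $X_M$ to $X$. We claim that $V_\lambda\to V$ uniformly on $X_M$.

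On $Z$ we have $n_k=\pi(k\psi)$. So it suffices to show that $\|aH_Rf\|\to0$ uniformly, where

$$
f=1_{\Omega\setminus Z}\int\tilde w(k)\,(n_k-e_3)\,dk
$$

and $\tilde w$ is any entry of $w\,k^{-1}Ek$. (We extend $H$ complex-linearly.)

Regard $\pi$ as a function of two rows. It is smooth and homogeneous of degree $0$, and $\pi(\eta_1,0)=e_3$. Therefore

$$
|\pi(\eta_1,\eta')-e_3|\le\frac{C|\eta'|}{|\eta_1|},\qquad|\partial_{\eta'}\pi|\le\frac C{|\eta_1|},\qquad|\partial_{\eta_1}\pi|\le\frac{C|\eta'|}{(|\eta_1|+|\eta'|)^2}\le\frac{C|\eta'|^{1/2}}{|\eta_1|^{3/2}} .
$$

Since $n_k=\pi(\eta_1,\eta_2/\rho)$, we obtain

$$
|n_k-e_3|\le\frac{C}{|\rho|\,|\eta_1|},\qquad|\nabla n_k|\le C\,\frac{|\nabla\psi|+|\nabla\log\rho|}{|\rho|^{1/2}|\eta_1|^{3/2}} .
$$

By (7), $|f|\le C\,1_{\{a>0\}}(1+\lambda a)^{-1}$, which tends to $0$ in $L^p$. By (6) and (7), the function $af=a\int\tilde w\,(n_k-e_3)\,dk$ satisfies

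$$
|af|+|\nabla(af)|\le C\,\frac{a^{1/2}(1+|\nabla\psi|)}{(1+\lambda a)^{1/2}}\le C\lambda^{-1/2}(1+|\nabla\psi|).
$$

Lemma 5 now proves the claim.

*Step 4: conclusion.* Suppose $\psi=\psi_0$ on $Z$. The field $\bar P$ vanishes on $Z$ and depends only on values on $Z$. So $s\mapsto\exp(s\frac{c\omega}2\bar P[\psi_0])\psi$ is an integral curve of $V$. Lemma 7, and Lemma 10 with $\tau=1/\lambda$, give

$$
\psi\rightsquigarrow\exp\big(\tfrac{c\omega}2\bar P[\psi_0]\big)\psi .
$$

The numbers $c\omega/2$ are dense in $\mathbb C$, so $\bar P[\psi_0]\in\mathfrak g(Z,\psi_0)$. Finally, let $w$ concentrate at a given $k$. ∎

### 4.4 Two consequences

**Proposition 12.** *The algebra $\mathcal A$ has the following properties.*

**(A2)** *It contains the entries of $N$.*

**(A3)** *If $b\in\mathcal A$, $O=\{b>0\}$ and $\delta>0$, then each entry of $K*1_O$ agrees on $\{b\le-\delta\}$ with an element of $\mathcal A$.*

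*Proof.* We start with an observation. Let $A$ be a smooth real symmetric matrix field with constant trace, and suppose that $(R^{-1}ARe_3)_+E\in\mathfrak g$ for all $R\in SO(3)$. Then the entries of $A$ lie in $\mathcal A$.

Indeed, replacing $R$ by $R\operatorname{diag}(-1,1,-1)$ replaces the coefficient by its complex conjugate. Hence $v\cdot Av'\in\mathcal A$ whenever $v\perp v'$. Now use the pairs $(e_i,e_j)$ and $(e_i+e_j,e_i-e_j)$ with $i\ne j$.

Proposition 11 with $a_0=1$ and $k=I$ lets us apply this to $A=N+\Lambda$. This proves (A2).

For (A3), use (A1) to choose $a_0\in\mathcal A$ equal to $1$ on $\{b\le-\delta\}$ and to $0$ on $\{b\ge-\delta/2\}$. Also choose $\beta\in\mathcal A$ positive on $O$ and zero elsewhere. Let $a$ and $Z$ be as in Proposition 11, and fix $\psi_0\in X_*$.

For $v\in\mathbb S^2$, the maps $\gamma_j=\exp(j\beta\,v\cdot\sigma)$ are available. They equal $I$ outside $Z$, so they commute with every field vanishing on $Z$. Thus $\mathfrak g(Z,\gamma_j\psi_0)=\mathfrak g(Z,\psi_0)$, and this algebra contains $P_I[\gamma_j\psi_0]$.

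For all but countably many $v$, the set $\{\pi(\psi_0)=-v\}$ has measure zero. For such $v$, $\pi(\gamma_j\psi_0)\to v$ almost everywhere on $O$ as $j\to\infty$, while nothing changes outside $O$. Pass to the limit using Lemma 5, and subtract the results for two such vectors $v,v'$. We get

$$
a\,\big(H_R[1_O(v-v')]\big)_+E\in\mathfrak g(Z,\psi_0).
$$

These differences $v-v'$ span $\mathbb R^3$, so we may replace $v-v'$ by $e_3$. The resulting field does not depend on $\psi_0$, so it belongs to $\mathfrak g$.

The support of $a$ is disjoint from $\overline O$. The observation therefore applies to the smooth traceless field $A=a\,(K*1_O)$, which proves (A3). ∎

## 5. Rigidity: only central symmetry survives

**Proposition 13.** *Suppose that $N$ is not constant. If $\Omega$ has no centre, then $\mathfrak g=W^{1,p}(\Omega;\mathfrak{sl}_2)$. If $\Omega$ has a centre, then $\mathfrak g$ contains every even element of this space.*

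*Proof.* *Step 1: some $\Psi\in\mathcal A^3$ has rank $3$ at a point of $\Omega$.*

Let $\Omega_\infty$ be the unbounded component of $\mathbb R^3\setminus\overline\Omega$, and take $x_0\in\partial\Omega_\infty$. By (A2), $\mathcal A$ contains a nonconstant function. Changing its sign if necessary and adding a constant, we get $b\in\mathcal A$ with $b(x_0)<0<\max b$. Choose $\delta>0$ and a ball $B$ about $x_0$ such that $b\le-\delta$ on $B\cap\overline\Omega$.

The map $K*1_{\{b>0\}}$ is real analytic on the connected open set $\Omega_\infty\cup B$. By (1), its differential has rank $3$ near infinity. So it has rank $3$ on a dense subset, and in particular somewhere in $B\cap\Omega$. Now apply (A3).

*Step 2: charts.* An *$n$-chart* consists of a ball $\mathcal U\subset\mathbb R^3$ and smooth embeddings $\kappa_1,\dots,\kappa_n:\mathcal U\to\Omega$ with disjoint images, such that

$$
\hat\varphi:=\sum_{j=1}^n\varphi\circ\kappa_j^{-1}\in\mathcal A\qquad\text{for all real }\varphi\in C_c^\infty(\mathcal U).
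$$

Here $n\ge1$, and each term is extended by zero.

Charts exist. By Step 1 and Sard's theorem, $\Psi$ has a regular value in $\Psi(\Omega)\setminus\Psi(\partial\Omega)$. By compactness, a small ball about this value is evenly covered by finitely many sheets. Then $\hat\varphi=\varphi\circ\Psi\in\mathcal A$.

Fix a chart with $n$ minimal. After reparametrizing and shrinking, we may assume that $\kappa_1$ is the identity. Minimality implies

$$
f\circ\kappa_j=f\quad\text{on }\mathcal U,\qquad\text{for all }f\in\mathcal A\text{ and all }j. \tag{8}
$$

To see this, suppose (8) fails at $y$. Choose a cutoff $\chi$ equal to $1$ near $f(y)$, and to $0$ near each value $f(\kappa_j(y))$ different from $f(y)$. The products $\chi(f)\hat\varphi$ then define a chart near $y$ with fewer sheets.

For $z\in\mathcal U$ and small $r$, put $O_r=\bigcup_j\kappa_j(B(z,r))$. Apply (A3) to $b=\hat\varphi-1$, where $\varphi$ is supported in $B(z,2r)$ and exceeds $1$ exactly on $B(z,r)$. It follows that the entries of $K*1_{O_r}$ agree on $\overline\Omega\setminus O_{2r}$ with elements of $\mathcal A$. As $r\to0$,

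$$
\frac{K*1_{O_r}(x)}{|B(z,r)|}\to W_z(x):=\sum_j|\det D\kappa_j(z)|\;K(x-\kappa_j(z)) \tag{9}
$$

in $C^1_{\rm loc}$ away from the set of poles $\Sigma_z=\{\kappa_1(z),\dots,\kappa_n(z)\}$.

*Step 3: either $n=1$, or $n=2$ and $\kappa_2$ is a point reflection.*

By (8) and (9),

$$
W_z(\kappa_j(y))=W_z(y)\qquad(y,z\in\mathcal U,\ y\ne z). \tag{10}
$$

Put $y=z+t\xi$ with $\xi\neq0$, multiply by $t^3$, and let $t\downarrow0$. This gives

$$
|\det D\kappa_j(z)|\;K(D\kappa_j(z)\xi)=K(\xi).
$$

The positive eigenspace of $K(\xi)$ is $\mathbb R\xi$. So every vector is an eigenvector of $D\kappa_j(z)$, which means $D\kappa_j=\mu_jI$ for a scalar function $\mu_j$. Symmetry of second derivatives forces $\nabla\mu_j=0$. Thus $\kappa_j$ extends to an affine map $x\mapsto\mu_jx+b_j$ of $\mathbb R^3$.

Fix $z$. By analytic continuation, (10) holds for all $y\in\mathbb R^3$ outside a finite set. Comparing poles shows that $\kappa_j$ permutes $\Sigma_z$. If $n\ge2$, then $\Sigma_z$ has positive diameter, so $\mu_j=\pm1$. Also $\kappa_j$ fixes the barycentre of $\Sigma_z$. Hence $\kappa_j$ is the identity or the reflection in that barycentre, which proves the claim.

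When $n=2$, we take this barycentre as the origin. Let $G=\{1\}$ if $n=1$, and $G=\{\pm1\}$ if $n=2$. In both cases $W_z(x)=\sum_{\epsilon\in G}K(x-\epsilon z)$.

*Step 4: $\mathcal A$ contains the restriction of every smooth $G$-invariant function on $\mathbb R^3$, provided that the function vanishes near $0$ when $n=2$.*

Let $\mathcal A'$ be the set of smooth $G$-invariant functions on $\mathbb R^3$ whose restrictions lie in $\mathcal A$. It satisfies (A1). It contains the entries of $(1-\hat\varphi)\,(K*1_{O_r})$ whenever $\varphi$ equals $1$ on $B(z,2r)$ and is supported in $B(z,3r)\subset\mathcal U$.

Fix $x\in\mathbb R^3$, with $x\ne0$ if $n=2$. For $x'\notin Gx$ and $\xi\ne0$, the functions

$$
z\mapsto W_z(x)-W_z(x'),\qquad z\mapsto D_xW_z(x)\,\xi
$$

are real analytic outside a finite set and unbounded near $z=x$. So neither vanishes identically on $\mathcal U$. By (9), $\mathcal A'$ separates $x$ from every $x'\notin Gx$, and some $\Psi\in(\mathcal A')^3$ is a diffeomorphism on a ball $B$ about $x$.

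By compactness, a finite sum $\sum_i(f_i-f_i(x))^2$ with $f_i\in\mathcal A'$ is positive on $\overline\Omega\setminus GB$. Composing it with a cutoff gives $\chi\in\mathcal A'$ equal to $1$ near $Gx$ and to $0$ on $\overline\Omega\setminus GB$. Every smooth invariant function supported sufficiently near $Gx$ then agrees on $\overline\Omega$ with a function of the form $\chi\,\Phi(\Psi)$. An invariant partition of unity completes this step.

*Step 5: conclusion.* If $n=1$, then $\mathcal A=C^\infty(\overline\Omega;\mathbb R)$. Since $\mathfrak g$ is closed, it is the whole space.

If $n=2$, then $\Omega=-\Omega$. Otherwise $\Omega\setminus(-\overline\Omega)$ would contain a ball, and Step 4 would give a $1$-chart there.

Smooth functions that are constant near $0$ are dense in $W^{1,p}$. Indeed, cutting off $f-f(0)$ on a ball of radius $r$ changes the gradient by a bounded amount on a set of volume $O(r^3)$. A radial cutoff preserves parity. So Step 4 shows that $\mathfrak g$ contains all even fields. ∎

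## 6. Proof of Theorem 1

A solution is a homotopy. If $\Omega$ has a centre, (LL) is invariant under $m(x)\mapsto m(-x)$, so even states stay even by uniqueness. Since $\mathcal C(m_0)$ is closed, we get $\overline{\mathcal R_T(m_0)}\subset\mathcal C(m_0)$. We now prove the reverse inclusion.

### 6.1 Following a homotopy

Let $\psi$ be a lift of $m$, and let $m'$ be a state homotopic to $m$. Then there are $P_1,\dots,P_J\in W^{1,p}(\Omega;\mathfrak{sl}_2)$ with

$$
\pi(e^{P_J}\cdots e^{P_1}\psi)=m'. \tag{11}
$$

If the homotopy is even, the $P_j$ can be taken even.

To prove this, sample the homotopy finely and smooth the intermediate maps. This gives a finite chain of states in which consecutive states are nowhere antipodal. For unit vectors $v'\ne-v$, the shortest rotation from $v$ to $v'$ is induced by $e^{P}$, with $P\in\mathfrak{su}(2)$ depending smoothly on $(v,v')$. Apply this pointwise to consecutive states.

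Together with Proposition 13 and Lemma 8, formula (11) proves the following statement when $\Omega$ has no centre or $m_0$ is even.

**(S)** *For every $m_1\in\mathcal C(m_0)$ and $\varepsilon>0$, a bounded control steers $m_0$ to within $\varepsilon$ of $m_1$ in time at most $\varepsilon$.*

### 6.2 A symmetric body with an asymmetric state

We now prove (S) when $\Omega=-\Omega$ and $m_0$ is not even. We freeze an asymmetric part of the state and use its stray field to break the symmetry elsewhere.

Let $D\subset\Omega$ be a closed ball with centre $z$, disjoint from $-D$, and put $Z=D\cup(-D)$. A state is *anchored on $Z$* if it equals a constant $v'$ on $D$ and a different constant $v''$ on $-D$.

**Lemma 14.** *If $\psi_0$ lifts a state anchored on $Z$, then $\mathfrak g(Z,\psi_0)$ contains every $P\in W^{1,p}(\Omega;\mathfrak{sl}_2)$ that vanishes near $Z$.*

*Proof.* By Proposition 13, this algebra contains all even fields vanishing on $Z$. Apply Proposition 11 with $R=I$ and a smooth even $a_0$ whose zero set is $Z$. Subtract the even part of $P_k[\psi_0]$. The operator $H$ preserves parity, and $K$ has the mean value property. So, with $v=(v'-v'')/2\neq0$,

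$$
f_k\,k^{-1}Ek\in\mathfrak g(Z,\psi_0),\qquad f_k(x)=a(x)\,|D|\,\Big(\big(K(x-z)-K(x+z)\big)R_kv\Big)_+\quad(x\notin Z).
$$

Let $x_0\in\overline\Omega\setminus(Z\cup\{0\})$. The matrix $K(x_0-z)-K(x_0+z)$ is nonzero, symmetric and traceless, so its first two rows do not both vanish. Hence $f_k(x_0)\ne0$ for some $k$.

Take two successive brackets of $f_k\,k^{-1}Ek$ with smooth even fields vanishing near $Z$. The matrices $[Q,[Q',k^{-1}Ek]]$ span $\mathfrak{sl}_2$. Therefore $\chi f_k\,\mathfrak{sl}_2\subset\mathfrak g(Z,\psi_0)$ for every smooth even complex function $\chi$ vanishing near $Z$.

Every smooth odd function supported sufficiently near $\pm x_0$ has the form $\chi f_k$. A partition of unity gives all smooth odd fields vanishing near $Z\cup\{0\}$. The density argument of Step 5 in Section 5 finishes the proof. ∎

*Reaching an anchored state.* Let $\psi_0$ lift $m_0$, and choose $z\in\Omega$ with $m_0(z)\ne m_0(-z)$. Choose a column $\xi$ of $\psi_0$ that is nonzero near $z$, and a column $\xi'$ that is nonzero near $-z$. The matrix $A(x)$ with columns $\xi(x)$ and $\xi'(-x)$ is invertible near $z$.

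Take the traceless part of $\log(A(z)A(x)^{-1})$, multiply it by a cutoff equal to $1$ near $z$, and extend it evenly. This gives $P\in\mathfrak g$. The range of $\psi=e^P\psi_0$ is $\mathbb C\xi(z)$ near $z$ and $\mathbb C\xi'(-z)$ near $-z$. So $\psi_0\rightsquigarrow\psi$, and $\pi(\psi)$ is anchored on some set $Z$.

*Changing the anchor.* States anchored on some $Z'$ disjoint from $Z$ are dense in $\mathcal C(m_0)$. To see this, fix $z'\in\Omega\setminus(Z\cup\{0\})$, approximate by a smooth state with different values at $\pm z'$, and flatten it on small balls about these points. It therefore suffices to reach such a state $m'$.

Choose $P_j$ as in (11). Choose a smooth $\chi$ equal to $0$ near $Z$ and to $1$ near $Z'$, and put

$$
g_s=e^{(\chi+s(1-\chi))P_J}\cdots e^{(\chi+s(1-\chi))P_1},\qquad0\le s\le1 .
$$

Lemma 14 for $Z$ gives $\psi\rightsquigarrow g_0\psi$. Each state $\pi(g_s\psi)$ equals $m'$ near $Z'$, so it is anchored on $Z'$. When $|s-s'|$ is small, $g_{s'}g_s^{-1}=e^Q$ with $Q\in W^{1,p}(\Omega;\mathfrak{sl}_2)$ vanishing near $Z'$. Finitely many applications of Lemma 14 for $Z'$ give $g_0\psi\rightsquigarrow g_1\psi$. Since $\pi(g_1\psi)=m'$, statement (S) holds in all cases.

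### 6.3 Prescribed time and smooth controls

Fix $m_1\in\mathcal C(m_0)$ and $\varepsilon>0$. In the case of §6.2, we may assume by density that $m_1$ is not even, and that $\varepsilon$ is smaller than its distance to the even states. Then, in all cases, every $m\in\mathcal C(m_0)$ within $\varepsilon$ of $m_1$ satisfies $m_1\in\mathcal C(m)$.

By Lemma 8 there are $\delta,\tau>0$ such that uncontrolled solutions starting within $\delta$ of $m_1$ stay within $\varepsilon$ of it for time $\tau$. Use (S) to arrive within $\delta$ of $m_1$ before time $T$. Turn the field off for time $\tau$, or until time $T$ if that comes first. Repeat these two operations. After finitely many repetitions we are within $\varepsilon$ of $m_1$ at time exactly $T$.

Finally, approximate the control boundedly in $L^1$ by elements of $C_c^\infty((0,T);\mathbb R^3)$, and apply Lemma 8. This proves $\overline{\mathcal R_T(m_0)}=\mathcal C(m_0)$.

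### 6.4 The hypothesis on $N$

Suppose that $\Omega$ is connected and $N$ is constant. Then $\Gamma*1_\Omega$ is a quadratic polynomial in $\Omega$. A theorem of Dive and Nikliborc states that a bounded smooth connected domain in $\mathbb R^3$ with this property is an ellipsoid; see Kang and Milton [KM, §3]. This proves the last sentence of Theorem 1. ∎

## 7. Proofs of the corollaries

**Lemma 15.** *If $\Omega$ has no cavities, all states are homotopic. If it also has a centre, all even states are homotopic through even maps.*

*Proof.* We treat the even case. The other case is the same with the symmetry omitted.

Approximate the state uniformly by the restriction of a smooth, even, compactly supported map $\mathbb R^3\to\mathbb R^3$. Subtract a small regular value. The resulting map $f$ has finitely many zeros, none of them in $\overline\Omega\cup\{0\}$.

Let $B\supset\overline\Omega$ be a closed ball centred at $0$. The manifold $(\mathbb R^3\setminus(\overline\Omega\cup\{0\}))/\{\pm1\}$ is connected. So a compactly supported isotopy of it moves all the zeros outside $B$. This isotopy lifts and yields an odd diffeomorphism $\Phi$ of $\mathbb R^3$ that is the identity on $\overline\Omega$.

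The maps $x\mapsto f(\Phi^{-1}(sx))$, $0\le s\le1$, are even and do not vanish on $\overline\Omega$. Normalizing them gives an even homotopy to a constant. ∎

**Proof of Corollary 2.** If $\Omega$ has a centre, even states stay even, so global approximate controllability fails. If it has no centre, it is not an ellipsoid, and Theorem 1 and Lemma 15 apply. For the last assertion, note that $-m_0$ is even whenever $m_0$ is. So $-m_0\in\mathcal C(m_0)$ by Lemma 15. ∎

**Proof of Corollary 3.** The network has no cavities, so we only need to show that $N$ is not constant. Let $\Omega_1$ be one of the ellipsoids, and let $O$ be the union of the others. On $\Omega_1$, $N$ equals a constant minus $K*1_O$. The function $K*1_O$ is real analytic on the connected set $\mathbb R^3\setminus\overline O$, and it is nonconstant by (1). So it is nonconstant on $\Omega_1$. ∎

**Proof of Corollary 4.** By Theorem 1, $\mathcal V$ can be reached in any given time with a bounded control. Hence $T_U\to0$.

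The set of $U>0$ with $T_U<\infty$ is therefore a half-line. It is open: as in [CCFP], a successful control can be multiplied by a factor slightly less than $1$, and it still reaches $\mathcal V$ by Lemma 8.

It remains to exclude small $U$. Choose $\tau$ such that, near $m_0$, the uncontrolled flow at time $\tau$ at least halves the distance to $m_0$. Let $r$ and $U$ be small. Iterating the Lipschitz estimate of Lemma 8 shows that a controlled solution starting within $r$ of $m_0$ differs from the uncontrolled one by at most $CU$ on $[0,\tau]$. If $CU\le r/2$, the solution is thus within $r$ of $m_0$ at all times $j\tau$, and within $C'r$ at all times. For small $r$ it never meets $\mathcal V$. ∎
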